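\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The Number of Holes in a Block Numerical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A12, 15A60; Secondary 47A08, 14P25}
\keywords{Block numerical range; quadratic numerical range; holes; Betti numbers}

\begin{abstract}
The block numerical range $W^n(A)$ of an $N$-by-$N$ matrix with $n$ diagonal blocks is a compact plane set that contains the spectrum. Liechti and Tretter showed that it can have holes, and asked how the largest number of holes depends on $n$ and $N$. Their examples have quadratically many holes in $n$, or linearly many in $N$. We prove that the largest number is $(N/n)^{\Theta(n)}$, uniformly for $n \ge 2$ and $N \ge 2n$. In particular, it is exponential in $n$ when all blocks have size two. We also show that the quadratic numerical range $W^2(A)$ can have any finite number of holes, and infinitely many if $A$ is a bounded operator.
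\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded operator on an orthogonal sum $\cH = \cH_1 \oplus \cdots \oplus \cH_n$ of nonzero complex Hilbert spaces, which we call \textit{blocks}. Each choice $x = (x_1, \ldots, x_n)$ of unit vectors $x_j \in \cH_j$ gives a compression $A_x = [x_j^* A x_k]_{j,k=1}^n$. The \textit{block numerical range} $W^n(A)$ is the set of all eigenvalues of all these compressions. For $n = 1$ it is the classical numerical range, and for $n = 2$ it is the \textit{quadratic numerical range} of Langer and Tretter \cite{LT98,LMMT}. The general definition is due to Tretter and Wagenhofer \cite{TW03}. The block numerical range lies inside the numerical range, and its closure contains the spectrum. It need not be convex, so it can detect spectral gaps that the numerical range cannot. Many applications are described in \cite{Tre08}.

The set $W^n(A)$ has at most $n$ connected components \cite{TW03,Tre08}. Much less is known about its \textit{holes}, by which we mean the bounded components of its complement. Whether a quadratic numerical range can have a hole is a question that goes back to \cite{LMMT}. It matters for unbounded operators, where the spectral inclusion theorem asks for a point of the resolvent set in every component of the complement.

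Recently, Liechti and Tretter \cite{LiTr} answered that question with $3$-by-$3$ and $4$-by-$4$ matrices whose quadratic numerical ranges have a hole. They went on to ask how the maximal number of holes of $W^n(A)$ depends on the number $n$ of blocks and on the total dimension $N$ \cite[Section 3]{LiTr}. For odd $n$, they obtained $\binom{n-1}{2}$ holes with blocks of dimension two. For $n = 3$, they obtained $N-1$ holes in dimension $N \ge 5$, and infinitely many in infinite dimensions.

Let $h(n,N)$ denote the largest number of holes of $W^n(A)$, taken over all $A \in M_N(\C)$ and all decompositions of $\C^N$ into $n$ blocks. Our main theorem determines $\log(1+h(n,N))$ up to an absolute constant factor.

\begin{theorem} \label{thm:main}
Let $n \ge 2$ and $N \ge 2n$. Then
\begin{equation} \label{eq:lower}
h(n,N) \ge \max \Big\{ N-n-1, \ \ 2^{n-2}-n+1, \ \ \big(\lfloor N/n \rfloor - 1\big)^{\lfloor n/2 \rfloor - 1} - n + 1 \Big\}
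\end{equation}
and
\begin{equation} \label{eq:upper}
1 + h(n,N) \le (18N/n)^{6n+3}.
\end{equation}
Consequently, $(N/n)^{n/16} \le 1 + h(n,N) \le (N/n)^{40n}$.
\end{theorem}

Thus the number of holes can be exponential in $n$ when all blocks have dimension two. For fixed $n$ it grows polynomially in $N$, with a degree comparable to $n$. The number is already unbounded for $n = 2$. In Theorems \ref{thm:exact} and \ref{thm:infinite} we show that a quadratic numerical range can have any prescribed finite number of holes, or infinitely many.

\section{Preliminaries}

All spaces are finite dimensional, except in Section \ref{sec:qnr}. For $f \in \cH$, we write $f_j$ for the component of $f$ in $\cH_j$. The following elementary lemma describes $W^n(A)$ by one complex equation per block. We will use it for both the lower and the upper bounds.

\begin{lemma} \label{lem:vector}
A number $\lambda$ belongs to $W^n(A)$ if and only if there is a nonzero $f \in \cH$ such that, for every $j$,
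\begin{equation} \label{eq:vector}
\begin{aligned}
f_j^*(Af)_j &= \lambda \|f_j\|^2 && \text{if } \dim \cH_j \ge 2, \\
(Af)_j &= \lambda f_j && \text{if } \dim \cH_j = 1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $x_j \in \cH_j$ be unit vectors, let $c \in \C^n$, and put $f_j = c_j x_j$. The equation $A_x c = \lambda c$ says that
\begin{equation} \label{eq:eigen}
x_j^*(Af)_j = \lambda c_j \quad \text{for all } j,
\end{equation}
and this implies \eqref{eq:vector}. Conversely, let $f \ne 0$ satisfy \eqref{eq:vector}, and put $c_j = \|f_j\|$. If $f_j \ne 0$, take $x_j = f_j/c_j$. If $f_j = 0$, take a unit vector $x_j \in \cH_j$ orthogonal to $(Af)_j$. One exists because either $\dim \cH_j \ge 2$ or $(Af)_j = 0$. Then \eqref{eq:eigen} holds.
\end{proof}

By the Tarski--Seidenberg theorem, the compact set $W^n(A)$ is semialgebraic. We write $b_i(X)$ for the $i$th Betti number of a semialgebraic set $X$, with rational coefficients. By Alexander duality, a compact semialgebraic set $X \subset \C$ has exactly $b_1(X)$ holes.

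The upper bound needs two results from real algebraic geometry. The first is the degree one case of an inequality for images of maps.

\begin{theorem}[Gabrielov, Vorobjov and Zell, \cite{GVZ}; see also \cite{BZ}] \label{thm:GVZ}
Let $\pi: Z \rightarrow W$ be a continuous semialgebraic surjection between compact semialgebraic sets, and let $Z^{(2)} = \{(z,z') \in Z \times Z : \pi(z) = \pi(z')\}$. Then
$$b_1(W) \le b_1(Z) + b_0(Z^{(2)}).$$
\end{theorem}

The second sharpens a theorem of Barvinok \cite{Bar}. It is proved for Betti numbers modulo two, which are at least as large as the rational ones.

\begin{theorem}[Basu and Kettner, \cite{BK}] \label{thm:BK}
Let $X \subseteq \R^k$ be defined by $s < k$ inequalities $Q_1 \ge 0, \ldots, Q_s \ge 0$, where each $Q_j$ is a real polynomial of degree at most two. Then for $0 \le i \le k-1$,
$$b_i(X) \le \frac{3}{2} \left( \frac{6ek}{s} \right)^{s} + k.$$
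\end{theorem}

\section{Holes along the Real Axis}

We will produce holes in two steps. First we find a block numerical range that lies in the lower half-plane and touches the real axis at many isolated points. Then we close the gaps between those points with a real segment. Segments are adjoined by taking direct sums, as in \cite[Section 3]{LiTr}.

The contact points are controlled by the following data. Let $\cH = \cH_1 \oplus \cdots \oplus \cH_r$, let $E$ be a subspace of $\cH$, and let $S$ be a Hermitian operator on $\cH$. Define $\cT(E,S)$ to be the set of $t \in \R$ for which some nonzero $f \in E$ satisfies
\begin{equation} \label{eq:contact}
f_j^*(Sf)_j = t \|f_j\|^2 \quad \text{for } j = 1, \ldots, r.
\end{equation}
The subspace $E$ is arbitrary, so we may use it to force different blocks to share variables. The left side of \eqref{eq:contact} need not be real, so each block imposes two real equations on those variables.

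\begin{lemma} \label{lem:closing}
Suppose that $\cT(E,S)$ is finite and has at least $M \ge 1$ elements. Let $n > r$, and let $m_1, \ldots, m_n \ge 2$ be integers with $m_j \ge \dim \cH_j$ for $j \le r$. Then there is a matrix $A$ on $\C^{m_1} \oplus \cdots \oplus \C^{m_n}$ such that $W^n(A)$ has at least $M - r$ holes.
\end{lemma}

\begin{proof}
Embedding each $\cH_j$ isometrically in $\C^{m_j}$ and extending $S$ by zero does not change $\cT(E,S)$. We may therefore assume that $\cH_j = \C^{m_j}$. Let $L$ be the orthogonal projection onto $E^\perp$, and put $B = S - iL$ and $X = W^r(B)$. We claim that
\begin{equation} \label{eq:trace}
X \cap \R = \cT(E,S).
\end{equation}
By Lemma \ref{lem:vector}, a real number $t$ lies in $X$ if and only if some $f \ne 0$ satisfies $f_j^*(Bf)_j = t\|f_j\|^2$ for all $j$. Adding these equations and taking imaginary parts gives $f^*Lf = 0$, so any such $f$ lies in $E$. Since $Bf = Sf$ for $f \in E$, the claim follows.

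Let $I \subset \R$ be a compact interval containing $\cT(E,S)$. For $j > r$, choose a Hermitian matrix $D_j$ of size $m_j$ whose extreme eigenvalues are the endpoints of $I$. Let $A = B \oplus D_{r+1} \oplus \cdots \oplus D_n$. Every compression $A_x$ is a direct sum, so $W^n(A) = X \cup I$. Consider the Mayer--Vietoris sequence
$$H_1(X \cup I) \longrightarrow H_0(X \cap I) \longrightarrow H_0(X) \oplus H_0(I).$$
By \eqref{eq:trace}, $H_0(X \cap I)$ has dimension at least $M$. Since $X$ has at most $r$ components, the kernel of $H_0(X \cap I) \rightarrow H_0(X)$ has dimension at least $M - r$. The coefficients of an element of this kernel add up to zero, so it also vanishes in $H_0(I)$. By exactness, $b_1(X \cup I) \ge M - r$.
\end{proof}

\section{Constructing Exponentially Many Holes}

We now choose $E$ and $S$ so that the solutions of \eqref{eq:contact} make many independent discrete choices. One distinguished block adds up the choices as the digits of a number, and that number determines $t$. In the first construction, each remaining block chooses a sign.

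\begin{theorem} \label{thm:signs}
Let $n \ge 3$ and $m_1, \ldots, m_n \ge 2$. There is a matrix $A$ on $\C^{m_1} \oplus \cdots \oplus \C^{m_n}$ such that $W^n(A)$ has at least $2^{n-2} - n + 1$ holes.
\end{theorem}

\begin{proof}
Let $K = n-2$. We use $r = K+1$ blocks, with components
$$f_0 = y \in \C, \qquad f_k = (y_k, z_k) \in \C^2 \quad (1 \le k \le K).$$
Let $E$ be the subspace on which $y_k = y$ for all $k$. Put $\varepsilon_k = 2^{-k-1}$, and define a real symmetric matrix $S$ by
$$(Sf)_0 = \sum_{k} \varepsilon_k z_k, \qquad (Sf)_k = \left( -\tfrac{1}{2}\varepsilon_k z_k, \ \ z_k - \tfrac{1}{2}\varepsilon_k y_k + \varepsilon_k y \right).$$
For $f \in E$ we have $f_k^*(Sf)_k = |z_k|^2 + i \varepsilon_k \im(\bar{z}_k y)$. Hence \eqref{eq:contact} is equivalent to
\begin{equation} \label{eq:signs}
\im (\bar{z}_k y) = 0, \qquad (1-t)|z_k|^2 = t|y|^2, \qquad \bar{y} \sum_k \varepsilon_k z_k = t|y|^2,
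\end{equation}
where the first two equations hold for every $k$.

If $t \notin [0,1]$, the second equation forces $f = 0$. Suppose that $0 < t < 1$. A nonzero solution has $y \ne 0$, and we may scale it so that $y = 1$. The first two equations then say that $z_k = \sigma_k \sqrt{t/(1-t)}$ with $\sigma_k \in \{-1,1\}$, and the third becomes
$$\sum_k \sigma_k \varepsilon_k = \sqrt{t(1-t)}.$$
As the signs vary, the left side runs over the odd multiples of $2^{-K-1}$ in $(-\frac12,\frac12)$. Exactly $2^{K-1}$ of these are positive, and each positive value is attained by the right side at exactly two points of $(0,1)$. So $\cT(E,S)$ is contained in $[0,1]$ and has exactly $2^K$ points in $(0,1)$. Lemma \ref{lem:closing} now applies.
\end{proof}

With larger blocks, a pair of blocks can choose among many digits. The choice is made discrete by the equality case of the Cauchy--Schwarz inequality.

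\begin{theorem} \label{thm:digits}
Let $n \ge 4$, $q \ge 1$, and $m_1, \ldots, m_n \ge q+1$. There is a matrix $A$ on $\C^{m_1} \oplus \cdots \oplus \C^{m_n}$ such that $W^n(A)$ has at least $q^{\lfloor n/2 \rfloor - 1} - n + 1$ holes.
\end{theorem}

\begin{proof}
Let $K = \lfloor n/2 \rfloor - 1$. We use $r = 2K+1 \le n-1$ blocks, with components
$$f_0 = y \in \C, \qquad f_k' = (y_k, x_k) \in \C \oplus \C^q, \qquad f_k'' = (z_k, u_k) \in \C \oplus \C^q$$
for $1 \le k \le K$. Let $T = \diag(1, 2, \ldots, q)$, and let $E$ be the subspace on which $y_k = y$ and $u_k = Tx_k$ for all $k$. Put $\varepsilon_k = (q+1)^{-k}$, and define a Hermitian matrix $S$ by
\begin{align*}
(Sf)_0 &= \textstyle\sum_k \varepsilon_k z_k, \\
(Sf)_k' &= \left( i z_k, \ \ x_k - i u_k \right), \\
(Sf)_k'' &= \left( z_k + \varepsilon_k y - i y_k, \ \ i x_k - \varepsilon_k T^{-1} u_k \right).
\end{align*}
For $f \in E$, put $\beta_k = \bar{y} z_k - x_k^* T x_k$. Then
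$$(f_k')^*(Sf)_k' = \|x_k\|^2 + i\beta_k, \qquad (f_k'')^*(Sf)_k'' = |z_k|^2 + (\varepsilon_k - i) \bar{\beta}_k.$$
If \eqref{eq:contact} holds, both of these numbers are real. The first then gives $\re \beta_k = 0$, after which the second gives $\varepsilon_k \im \beta_k = 0$. So $\beta_k = 0$, and \eqref{eq:contact} is equivalent to the equations
\begin{equation} \label{eq:digits}
\bar{y} z_k = x_k^* T x_k, \qquad (1-t)\|x_k\|^2 = t|y|^2, \qquad (1-t)|z_k|^2 = t\|Tx_k\|^2
\end{equation}
for all $k$, together with
\begin{equation} \label{eq:sum}
\bar{y} \sum_k \varepsilon_k z_k = t|y|^2.
\end{equation}

If $t \notin [0,1]$, the last two equations in \eqref{eq:digits} force $f = 0$. Suppose that $0 < t < 1$, and let $\rho = t/(1-t)$. The same two equations show that a nonzero solution has $y \ne 0$, so we may take $y = 1$. Then $\|x_k\|^2 = \rho$, and
$$(x_k^* T x_k)^2 = |z_k|^2 = \rho \|Tx_k\|^2 = \|x_k\|^2 \, \|Tx_k\|^2.$$
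Therefore $x_k$ is an eigenvector of $T$. If $d_k \in \{1, \ldots, q\}$ is its eigenvalue, then $z_k = \rho d_k$, and \eqref{eq:sum} becomes
\begin{equation} \label{eq:expansion}
1 - t = \sum_{k=1}^K \frac{d_k}{(q+1)^k}.
\end{equation}

Conversely, any $d_1, \ldots, d_K \in \{1, \ldots, q\}$ determine a number $t \in (0,1)$ through \eqref{eq:expansion}. For this $t$, we solve \eqref{eq:digits} and \eqref{eq:sum} by taking $y = 1$, $z_k = \rho d_k$, and $x_k$ equal to $\sqrt{\rho}$ times the $d_k$th standard basis vector. Different digits give different values of $t$. So $\cT(E,S)$ is contained in $[0,1]$ and has exactly $q^K$ points in $(0,1)$, and Lemma \ref{lem:closing} completes the proof.
\end{proof}

\section{Holes in the Quadratic Numerical Range} \label{sec:qnr}

When $n = 2$ there is no block to spare for a segment. A quadratic numerical range can, however, contain a circle \cite[Theorem 2.2 and Proposition 2.5]{LiTr}. We will arrange for it to contain a chain of tangent circles while missing their centers.

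Let $\varphi(\lambda) = \lambda^2 + i\lambda + 1$, and for $0 < s < 1$ let
$$\kappa(s) = \frac{2s + is^2}{1-s^2}.$$
This number is chosen so that
\begin{equation} \label{eq:square}
s^2 \varphi(\lambda) + (1-s^2)\, \lambda (\lambda - \kappa(s)) = (\lambda - s)^2.
\end{equation}
For $t > 0$, define a real linear functional on $\C$ by $\Lambda_t(z) = \re z - (t + 1/t) \im z$. Then $\Lambda_t(1) = 1$ and $\Lambda_t(\varphi(t)) = 0$, although $\varphi(t) \ne 0$. By \eqref{eq:square},
\begin{equation} \label{eq:functional}
\Lambda_t\big( t(t - \kappa(s)) \big) = \frac{(t-s)^2}{1-s^2}.
\end{equation}

Let $\cH_1$ have an orthonormal basis consisting of a vector $e$ and further vectors $e_\alpha$, and let $g \in \cH_2$ be a unit vector. Choose numbers $s_\alpha$ in a compact subinterval of $(0,1)$, with repetitions allowed, and let $\Sigma$ be the set of their values. Let $D$ be the diagonal operator with $De = -ie$ and $De_\alpha = \kappa(s_\alpha) e_\alpha$. Define
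\begin{equation} \label{eq:qnr}
A = \begin{bmatrix} D & e g^* \\ -g e^* & \mu(I - g g^*) \end{bmatrix}, \qquad \mu = \tfrac{5}{2} - i.
\end{equation}
For unit vectors $x \in \cH_1$ and $y \in \cH_2$, write
$$p = |e^*x|^2, \qquad p_\alpha = |e_\alpha^* x|^2, \qquad a = x^*Dx, \qquad \tau = 1 - |g^*y|^2.$$
The characteristic polynomial of the compression $A_{(x,y)}$ is
\begin{equation} \label{eq:charpoly}
\chi_{x,y}(\lambda) = (1-\tau) P_x(\lambda) + \tau (\lambda - a)(\lambda - \mu),
\end{equation}
where
\begin{equation} \label{eq:Px}
P_x(\lambda) = \lambda^2 - a\lambda + p = p\, \varphi(\lambda) + \sum_\alpha p_\alpha \, \lambda (\lambda - \kappa(s_\alpha)).
\end{equation}
From \eqref{eq:functional} we obtain
\begin{equation} \label{eq:distance}
\Lambda_t(P_x(t)) \ge (1-p) \dist(t, \Sigma)^2 \quad \text{for all } t > 0.
\end{equation}

\begin{theorem} \label{thm:exact}
For every $k \ge 1$, there is a matrix $A$ on $\C^{k+2} \oplus \C$ such that $W^2(A)$ has exactly $k$ holes.
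\end{theorem}

\begin{proof}
Use \eqref{eq:qnr} with $k+1$ distinct numbers $s_0, \ldots, s_k$. Here $\tau = 0$. By \eqref{eq:Px}, $W^2(A)$ is the set of roots of the polynomials in the polytope $\cP$ spanned by $\varphi$ and the polynomials $\lambda(\lambda - \kappa(s_j))$. Let
$$Z = \{ (P, \lambda) \in \cP \times \C : P(\lambda) = 0 \}.$$
The projection of this compact set onto $W^2(A)$ has convex fibers. By the Vietoris--Begle theorem \cite[Section 6.9]{Spanier}, a continuous surjection of compact metric spaces with acyclic fibers induces isomorphisms in \v{C}ech cohomology. So it is enough to show that $b_1(Z) = k$.

By \eqref{eq:square}, each polynomial $(\lambda - s_j)^2$ lies in $\cP$. We claim that no other member of $\cP$ has a double root. Suppose that $t$ is a double root of $P_x$. Then $t^2 = p \ge 0$, so $t$ is real, and $2t = a$. Since $\varphi$ has no real root, $p < 1$. Hence $\re a > 0$ and $t > 0$. Now \eqref{eq:distance} shows that $t \in \Sigma$, which proves the claim.

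By \eqref{eq:functional}, the affine function $P \mapsto \Lambda_{s_j}(P(s_j))$ is nonnegative on $\cP$ and is not identically zero there. It vanishes at $(\lambda - s_j)^2$, so that point lies on the relative boundary of $\cP$. Removing these $k+1$ points from $\cP$ therefore leaves a set that is star-shaped about any relative interior point. On that set the two roots are distinct, so they are given by two continuous functions. Both functions extend continuously to $(\lambda - s_j)^2$, with value $s_j$. Thus $Z$ is the union of two copies of $\cP$ that meet in exactly $k+1$ points, and $b_1(Z) = k$.
\end{proof}

The holes do not depend on $\cH_2$ being one-dimensional. The number $\mu$ was chosen so that the second term in \eqref{eq:charpoly} cannot fill them in.

\begin{theorem} \label{thm:infinite}
Let $\cH_2$ be any nonzero Hilbert space. If $\dim \cH_1 \ge k+2$, then there is a bounded operator $A$ on $\cH_1 \oplus \cH_2$ such that $W^2(A)$ and its closure each have at least $k$ holes. If $\cH_1$ is infinite dimensional, then $A$ can be chosen so that each has infinitely many holes.
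\end{theorem}

\begin{proof}
At $t = \frac12$ we have $\kappa(\frac12) = \frac43 + \frac{i}{3}$ and $t - \mu = -2+i$, so
$$(t+i)(t-\mu) = -2 - \tfrac{3}{2} i, \qquad (t - \kappa(\tfrac12))(t - \mu) = 2 - \tfrac{1}{6} i.$$
The values of $\Lambda_{1/2}$ at these two numbers are $\frac74$ and $\frac{29}{12}$. By continuity, there is a compact interval $J \subset (0,1)$ with $\frac12$ in its interior such that
\begin{equation} \label{eq:J}
\Lambda_t\big( (t-a)(t-\mu) \big) \ge 1
\end{equation}
for all $t \in J$ and all $a \in \{-i\} \cup \kappa(J)$. The left side is affine in $a$, so \eqref{eq:J} also holds for $a$ in the closed convex hull of that set.

Define $A$ by \eqref{eq:qnr}, where $\Sigma$ is a strictly increasing sequence $s_0 < s_1 < \cdots$ in $J$. We take $k+1$ terms for the first assertion and infinitely many for the second. Let $\Gamma_j$ be the circle with diameter $[s_{j-1}, s_j]$, and let $t_j$ be its center. The open disks bounded by these circles are disjoint. It therefore suffices to show that $\Gamma_j \subset W^2(A)$ and that $t_j$ is not in the closure of $W^2(A)$.

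Take $y = g$. By \eqref{eq:square} and \eqref{eq:Px}, every polynomial
$$(1-\theta)(\lambda - s_{j-1})^2 + \theta (\lambda - s_j)^2, \qquad 0 \le \theta \le 1,$$
is equal to $\chi_{x,g}$ for some $x$. The roots of these polynomials are $s_j$ and the points where $(\lambda - s_{j-1})/(\lambda - s_j)$ has real part zero. Together they form $\Gamma_j$.

Now let $t = t_j$ and $\delta = \dist(t,\Sigma) > 0$. By \eqref{eq:charpoly}, \eqref{eq:distance} and \eqref{eq:J},
$$\Lambda_t(\chi_{x,y}(t)) \ge (1-\tau)(1-p)\delta^2 + \tau.$$
If $\chi_{x,y}(t) \rightarrow 0$ along some sequence of pairs $(x,y)$, it follows that $\tau \rightarrow 0$ and $p \rightarrow 1$. But then $\chi_{x,y}(t) \rightarrow \varphi(t) \ne 0$. So $|\chi_{x,y}(t)|$ is bounded away from zero. Both roots of $\chi_{x,y}$ have modulus at most $\|A\|$, so their distances from $t$ are bounded away from zero as well.
\end{proof}

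\section{Bounding the Number of Holes}

By Lemma \ref{lem:vector}, $W^n(A)$ is the projection of a set defined by $O(n)$ quadratic equations, however large $N$ may be. We estimate its first Betti number through fiber products, as Basu and Zell \cite{BZ} did for other projections of sets defined by few quadrics.

\begin{theorem} \label{thm:upper}
If $n \ge 2$ and $N \ge 2n$, then $1 + h(n,N) \le (18N/n)^{6n+3}$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of $(\lambda, f, p) \in \C \times \C^N \times \R^n$ such that $\sum_j p_j = 1$ and, for each $j$,
$$p_j = \|f_j\|^2 \qquad \text{and} \qquad
\begin{cases} f_j^*(Af)_j = \lambda p_j & \text{if } \dim \cH_j \ge 2, \\ (Af)_j = \lambda f_j & \text{if } \dim \cH_j = 1. \end{cases}$$
These are $3n+1$ real equations of degree at most two. They imply that $\|f\| = 1$ and $\lambda = f^*Af$, so $Z$ is compact. By Lemma \ref{lem:vector}, the map $(\lambda,f,p) \mapsto \lambda$ sends $Z$ onto $W^n(A)$.

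The corresponding set $Z^{(2)}$ of Theorem \ref{thm:GVZ} is described by one copy of $\lambda$ and two copies of $(f,p)$. It is therefore defined by $6n+2$ equations in $k = 4N + 2n + 2$ real variables. Equations $Q_1 = \cdots = Q_l = 0$ are equivalent to the $l+1$ inequalities $Q_1 \ge 0, \ldots, Q_l \ge 0$, $-\sum_j Q_j \ge 0$. Hence $Z^{(2)}$ is defined in $\R^k$ by $s = 6n+3$ inequalities of degree at most two. After repeating inequalities, the same is true of the product of $Z$ with a Euclidean space of suitable dimension, and that product has the same Betti numbers as $Z$.

Since $N \ge 2n$, we have $s < k \le 6N$, and so $k/s \le N/n$. Theorems \ref{thm:GVZ} and \ref{thm:BK} give
$$1 + b_1(W^n(A)) \le 3 (6eN/n)^s + 12N + 1 \le 4 (6eN/n)^s.$$
Finally, $4 \le (3/e)^s$ because $s \ge 15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{eq:upper} is Theorem \ref{thm:upper}. For the first bound in \eqref{eq:lower}, apply Theorem \ref{thm:exact} with $k = N-n-1$ to obtain a matrix $A$ of size $N-n+2$. Form its direct sum with $n-2$ one-dimensional blocks whose entries lie in $W^2(A)$. The block numerical range of the result is $W^2(A)$. For the other two bounds, write $N$ as a sum of $n$ integers $m_j \ge \lfloor N/n \rfloor$, and apply Theorem \ref{thm:signs} and Theorem \ref{thm:digits} with $q = \lfloor N/n \rfloor - 1$. For the small values of $n$ that those theorems exclude, the corresponding bounds are at most zero.

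It remains to deduce the last assertion. Let $R = N/n \ge 2$. Since $18R \le R^{5.2}$ and $6n+3 \le 7.5n$, we have $1 + h(n,N) \le R^{40n}$. If $n \le 16$, the first bound in \eqref{eq:lower} gives $1 + h(n,N) \ge N - n \ge R \ge R^{n/16}$. If $n > 16$ and $R < 8$, the second gives $h(n,N) \ge 2^{n/2} \ge R^{n/6}$. If $n > 16$ and $R \ge 8$, then $\lfloor R \rfloor - 1 \ge R^{1/2}$, $\lfloor n/2 \rfloor - 1 \ge n/3$, and $R^{n/12} \ge 2^{n/4} \ge n$. In that case the third bound gives $h(n,N) \ge R^{n/6} - R^{n/12} \ge R^{n/12}$.
\end{proof}

\begin{remark}
For fixed $n$, Theorem \ref{thm:main} places the growth exponent of $h(n,N)$ between $\max\{1, \lfloor n/2 \rfloor - 1\}$ and $6n+3$. We have not determined its exact value, even for $n = 2$. We also do not know whether a quadratic numerical range with two components can have a hole.
\end{remark}

\end{document}
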